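\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\kk}{k}
\newcommand{\NN}{\mathbb N}
\newcommand{\GG}{\mathcal G}
\newcommand{\ee}{\mathbf e}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=2pt,topsep=4pt}

\title[A short proof of the Nevo--Peeva conjecture]{A short proof of the Nevo--Peeva conjecture by colon ideals}
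\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short and elementary proof that the edge ideal $I$ of a gapfree graph has linear resolutions in all large powers. This was conjectured by Nevo and Peeva and recently proved by Dupont Garc\'ia, by H\`a and by Chau. We filter $I^q/I^{q+1}$ by a monomial order chosen separately for each multidegree, which reduces the problem to six monomial ideals in two variables.
\end{abstract}
\maketitle
\raggedbottom

\section{Introduction}\label{sec:intro}

Let $\kk$ be any field and let $S=\kk[x_1,\ldots,x_n]$. Let $G$ be a finite simple graph on the vertices $x_1,\ldots,x_n$, always assumed to have an edge. We identify an edge $\{x,y\}$ with the monomial $xy$. These monomials generate the \emph{edge ideal} $I=I(G)\subseteq S$.

By theorems of Cutkosky, Herzog and Trung~\cite{CHT} and of Kodiyalam~\cite{Kod}, the difference $\reg I^q-2q$ is eventually constant. Its final value is zero precisely when the large powers of $I$ have linear resolutions.

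Two disjoint edges of $G$ form a \emph{gap} if no edge joins them, and $G$ is \emph{gapfree} if it has no gap. Francisco, H\`a and Van Tuyl noticed that a gap prevents every power of $I$ from having a linear resolution; see~\cite[Proposition~1.8]{NP}. Nevo and Peeva proposed that, for large powers, there is no other obstruction.

\begin{conjecture}[{\cite[Open Problem~1.11(1)]{NP}}]\label{conj:NP}
If $G$ is gapfree, then $I(G)^q$ has a linear resolution for $q\gg0$.
\end{conjecture}

We give a new proof of the conjecture, in the form of H\`a's characterization~\cite{Ha}.

\begin{theorem}\label{thm:main}
For a finite simple graph $G$ with at least one edge, and its edge ideal $I$ over an arbitrary field, the following are equivalent.
\begin{enumerate}
\item The graph $G$ has no gap.
\item For some $q_0\geq1$, every power $I^q$ with $q\geq q_0$ has a $2q$-linear resolution.
\item At least one power $I^q$ with $q\geq1$ has a linear resolution.
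\end{enumerate}
\end{theorem}

Early cases of Conjecture~\ref{conj:NP} include complements of chordal graphs, by Fr\"oberg~\cite{Froberg} and Herzog, Hibi and Zheng~\cite{HHZ}, and gapfree graphs with no induced cricket, by Banerjee~\cite{Banerjee}. The general case was settled in November 2026, independently by Dupont Garc\'ia~\cite{DG} and by H\`a~\cite{Ha}. Dupont Garc\'ia obtains the exact value $\reg I^q=\max\{2q,\reg I+q-1\}$ from Takayama's formula, the Tutte--Berge formula and a vanishing theorem for a filtration of the independence complex. With Mart\'inez-Bernal~\cite{DM}, he has since given a formula for all graphs. H\`a decomposes the affine charts of the Rees algebra into configuration ideals, proves that these have linear quotients, and returns to $I^q$ through Koszul homology. A third proof is due to Chau~\cite{Chau}, who shows that the large powers themselves have linear quotients. His order on the generators optimizes several statistics over all their factorizations, and it is verified by a sequence of lemmas on alternating paths.

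Our method is to bound the regularity of $I^q/I^{q+1}$ instead of that of $I^q$. This leaves one degree to spare: the inequality $\reg I^q/I^{q+1}\leq 2q+1$ for $q\gg0$ already implies the conjecture. A monomial order filters this module by shifts of cyclic modules $S/J_m$, one for each generator $m$ of $I^q$, and the ideals $J_m$ are generated in degrees at most two. Hence a given multidegree receives syzygies only from the generators close to it. For large $q$, all those generators can be factored using one common edge $uv$. We then choose the order, \emph{for this multidegree only}, so that $u$ and $v$ are the smallest variables. With this choice, each relevant $J_m$ is generated by variables and by quadrics in $u,v$, and the bound follows by inspection. No ideal has to be shown to have linear quotients, and neither Rees algebras nor simplicial topology are used. Besides the long exact sequence of $\Tor$, we need only the Taylor resolution and Dickson's lemma.

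Several ingredients come from earlier work. Comparing consecutive powers through the ideals $J_m$ is Banerjee's method, and Lemma~\ref{lem:quadratic} is the analogue, for an arbitrary monomial order, of~\cite[Theorems~4.12 and~6.1]{Banerjee}. We prove it with Berge's alternating paths~\cite{Berge} in a graph with duplicated vertices, a device also used in~\cite{MMV,Chau}. The idea of working near a single edge $uv$, and of reducing to that situation by a finiteness argument, is taken from~\cite{Ha}. Trading a factor $uv$ for an adjacent edge occurs in both~\cite{Ha} and~\cite{Chau}. What we add is the choice of the order after the multidegree, and the resulting description of $J_m$ in Theorem~\ref{thm:colon}.

Section~\ref{sec:colon} describes the ideals $J_m$. Section~\ref{sec:powers} bounds the regularity of $I^q/I^{q+1}$ and deduces Theorem~\ref{thm:main}.

\section{Matchings and colon ideals}\label{sec:colon}

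The \emph{regularity} $\reg M$ of a nonzero finitely generated graded $S$-module $M$ is the largest value of $j-i$ with $\Tor_i^S(M,\kk)_j\neq0$. Thus $\reg I^q\geq2q$, with equality if and only if $I^q$ has a linear resolution.

Let $\GG_q$ be the set of products of $q$ edges, repetitions allowed, with $\GG_0=\{1\}$. It is the minimal monomial generating set of $I^q$. For an edge $e$, the subset $e\,\GG_{q-1}$ consists of the generators that have a factorization into edges in which $e$ occurs. This is a stronger condition than being divisible by $e$.

\begin{definition}\label{def:colon}
Given a monomial order $>$ on $S$, an integer $q\geq1$ and $m\in\GG_q$, put
$$
J_m=\bigl(I^{q+1}+(g\in\GG_q\mid g>m)\bigr):m .
$$
\end{definition}

This is a proper monomial ideal. The following example, which is not needed in the proofs, shows how much it depends on the order.

\begin{example}\label{ex:order}
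Take a cycle on $x_1,\ldots,x_5$ and a disjoint edge $uv$, and join $v$ to all of $x_1,\ldots,x_5$. The resulting graph is gapfree. Let $m=(uv)^q$. In a lexicographic order with $u$ largest, $J_m=I^{q+1}:m=I$, and the induced pentagon forces $\reg S/J_m\geq2$. If $u$ and $v$ are the two smallest variables, then $J_m=(x_1,\ldots,x_5,uv)$ and $\reg S/J_m=1$.
\end{example}

\begin{theorem}\label{thm:colon}
Let $uv$ be an edge of a gapfree graph $G$, and take a monomial order in which $u$ and $v$ are the two smallest variables. Let $m\in\GG_q$, and assume that for all variables $x,z$, equal or not,
\begin{equation}\label{eq:hyp}
mx/z\in\GG_q\quad\Longrightarrow\quad mx/z\in uv\,\GG_{q-1}.
\end{equation}
Then every minimal monomial generator of $J_m$ is a variable or one of $u^2,uv,v^2$. Moreover, $\reg S/J_m\leq1$.
\end{theorem}

We begin with a lemma that holds for every graph and every monomial order.

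\begin{lemma}\label{lem:quadratic}
For $m\in\GG_q$, the ideal $J_m$ is generated by some variables together with the quadratic monomials $xy$, possibly squares, for which $xym\in\GG_{q+1}$.
\end{lemma}

\begin{proof}
These quadratic monomials lie in $J_m$ by definition. Let $f$ be any monomial in $J_m$. Then $fm$ has a divisor $g$ such that either $g\in\GG_{q+1}$, or $g\in\GG_q$ and $g>m$.

Form a graph $H$ with as many copies of each variable as its exponent in $fm$, two copies being adjacent when the variables are adjacent in $G$. For a matching $M$ of $H$, that is, a set of pairwise disjoint edges, let $\pi(M)\in\GG_{|M|}$ be the product of the corresponding edges of $G$. As $m$ and $g$ are products of edges dividing $fm$, there are matchings $M,M'$ with $\pi(M)=m$ and $\pi(M')=g$. The vertices not covered by $M$ have product $f$. Each component $P$ of the symmetric difference $M\triangle M'$ is a path or cycle alternating between $M$ and $M'$, and $M\triangle P$ is again a matching.

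Suppose some $P$ has more edges from $M'$ than from $M$. Then it is a path whose two ends, copies of $x$ and $y$ say, are not covered by $M$. Hence $xy\mid f$ and $xym=\pi(M\triangle P)\in\GG_{q+1}$.

Otherwise $|M'|\leq|M|$. Then $g\in\GG_q$ and $g>m$, and every component has equally many edges from both matchings. So each path component $P_j$ has one end covered by $M'$ only, a copy of $y_j$ say, and one end covered by $M$ only, a copy of $z_j$. All other vertices are covered by both matchings or by neither, whence $g/m=\prod_j y_j/z_j$. Since $g>m$, we have $y_j>z_j$ for some $j$. Then $\pi(M\triangle P_j)=my_j/z_j$ is an element of $\GG_q$ larger than $m$. Therefore $y_j\in J_m$, and $y_j\mid f$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:colon}}]
Let $N$ be the set of vertices adjacent to $u$ or to $v$; it contains $u$ and $v$. Because $G$ is gapfree, every edge has an endpoint in $N$. We claim that, for variables $x$ and $z$,
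\begin{equation}\label{eq:trade}
x\notin\{u,v\},\quad z\in N,\quad mx/z\in\GG_q
\quad\Longrightarrow\quad x\in J_m.
\end{equation}
By symmetry, assume that $z$ is adjacent to $u$. By~\eqref{eq:hyp} we can write $mx/z=(uv)h$ with $h\in\GG_{q-1}$. Then $mx/v=(uz)h$ belongs to $\GG_q$, and it is larger than $m$ because $x>v$. This proves~\eqref{eq:trade}.

Now let $xym\in\GG_{q+1}$ with $x\notin\{u,v\}$. A factorization of $xym$ into edges contains an edge $yz$, and deleting it shows that $mx/z\in\GG_q$. If $z\in N$, then $x\in J_m$ by~\eqref{eq:trade}. If $z\notin N$, then its neighbor $y$ lies in $N$ and is neither $u$ nor $v$. In this case~\eqref{eq:trade}, applied to $my/y=m$, gives $y\in J_m$. In neither case is $xy$ a minimal generator of $J_m$, so the first assertion follows from Lemma~\ref{lem:quadratic}.

Since $J_m$ is proper and contains $uv$, it follows that $J_m$ is generated by some variables other than $u,v$ together with an ideal $J'\subseteq\kk[u,v]$ which, up to interchanging $u$ and $v$, is one of
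$$
(u),\quad (u,v),\quad (uv),\quad (u,v^2),\quad u(u,v),\quad (u,v)^2.
$$
The quotient $\kk[u,v]/J'$ has regularity $0$ in the first two cases and $1$ in the other four. Adding the remaining variables tensors its resolution with a Koszul complex on linear forms, which leaves the regularity unchanged.
\end{proof}

\section{Consecutive powers and eventual linear resolutions}\label{sec:powers}

We now show that, for large $q$ and one multidegree at a time, condition~\eqref{eq:hyp} can be arranged for every generator that contributes a syzygy of $I^q/I^{q+1}$.

\subsection{Multidegrees and a common edge}

We use the fine grading of $S$ and write multidegrees as monomials. Recall the \emph{Taylor resolution}~\cite[Section~7.1]{HH}: for a monomial ideal $J$, the module $S/J$ has a multigraded free resolution whose $i$th term has one basis element for each set of $i$ minimal monomial generators of $J$, placed in the multidegree of their least common multiple.

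\begin{lemma}\label{lem:filtration}
Let $q\geq1$, and suppose that $\Tor_i^S(I^q/I^{q+1},\kk)_f\neq0$ for a monomial $f$. Then for every monomial order there is an $m\in\GG_q$ such that all exponents of $f/m$ lie in $\{0,1,2\}$ and $\Tor_i^S(S/J_m,\kk)_{f/m}\neq0$.
\end{lemma}

\begin{proof}
Add the elements of $\GG_q$ to $I^{q+1}$ one at a time, in decreasing order. This filters $I^q/I^{q+1}$, and the factor created by $m$ is $S/J_m$ with its generator in multidegree $m$. By the long exact sequences of $\Tor$, some factor has nonzero $\Tor_i$ in multidegree $f$. That is, $\Tor_i^S(S/J_m,\kk)_{f/m}\neq0$ for some $m$. By the Taylor resolution, $f/m$ is a least common multiple of minimal generators of $J_m$, and these have degree at most two by Lemma~\ref{lem:quadratic}.
\end{proof}

For the next statement we use \emph{Dickson's lemma}~\cite[Section~2.1]{HH}: every subset of $\NN^r$ has only finitely many minimal elements in the componentwise order.

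\begin{lemma}\label{lem:common}
There is an integer $q_1\geq1$ with the following property. For all $q\geq q_1$ and $m_0\in\GG_q$, there is an edge $e$ such that $e\,\GG_{q-1}$ contains every $g\in\GG_q$ for which all exponents of $g/m_0$ lie in $[-3,3]$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_r$ be the edges, and write $\ee^\mu=e_1^{\mu_1}\cdots e_r^{\mu_r}$. For each of the finitely many Laurent monomials $\delta$ with exponents in $[-3,3]$, set
$$
U_\delta=\{\mu\in\NN^r\mid \delta\,\ee^\mu\text{ is a product of edges}\}.
$$
By Dickson's lemma, one integer $b\geq0$ bounds all coordinates of all minimal elements of these sets. Put $q_1=rb+1$.

Let $q\geq q_1$ and $m_0=\ee^\mu\in\GG_q$. Then $\mu_j>b$ for some $j$, and we take $e=e_j$. If $g=\delta m_0$ is as in the statement, then $\mu\in U_\delta$. Choose a minimal element $\nu$ of $U_\delta$ with $\nu\leq\mu$. Both factors in $g=(\delta\,\ee^\nu)\,\ee^{\mu-\nu}$ are products of edges, and $e_j$ occurs in the second because $\nu_j\leq b<\mu_j$.
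\end{proof}

\begin{proposition}\label{prop:quotient}
If $G$ is gapfree, then $\reg I^q/I^{q+1}\leq2q+1$ for all $q\geq q_1$.
\end{proposition}

\begin{proof}
Suppose that $\Tor_i^S(I^q/I^{q+1},\kk)_f\neq0$. Lemma~\ref{lem:filtration}, with any monomial order, gives an $m_0\in\GG_q$ such that $f/m_0$ has exponents in $\{0,1,2\}$. Let $uv$ be the edge that Lemma~\ref{lem:common} provides for $m_0$.

Apply Lemma~\ref{lem:filtration} again, now with a lexicographic order in which $u$ and $v$ are the two smallest variables. We obtain an $m\in\GG_q$ such that $f/m$ has exponents in $\{0,1,2\}$ and $\Tor_i^S(S/J_m,\kk)_{f/m}\neq0$. The exponents of $m/m_0$ lie in $[-2,2]$, so those of $(mx/z)/m_0$ lie in $[-3,3]$ for all variables $x,z$. By the choice of $uv$, condition~\eqref{eq:hyp} holds. Theorem~\ref{thm:colon} gives $\deg(f/m)-i\leq1$, that is, $\deg f-i\leq2q+1$.
\end{proof}

\subsection{Proof of the main theorem}

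It remains to pass from the quotients to the powers.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Assume (i), and let $q\geq q_1$. The exact sequence $0\to I^{q+1}\to I^q\to I^q/I^{q+1}\to0$ and Proposition~\ref{prop:quotient} give
$$
\reg I^{q+1}\leq\max\{\reg I^q,\ \reg(I^q/I^{q+1})+1\}\leq\max\{\reg I^q,\ 2q+2\}.
$$
By induction, $\reg I^q\leq\max\{\reg I^{q_1},2q\}$ for all $q\geq q_1$. The right side equals $2q$ for large $q$, which proves (ii). Clearly (ii) implies (iii).

Finally, we recall why a gap $uv,xy$ rules out (iii); compare~\cite[Proposition~1.8]{NP}. Let $q\geq1$ and $f=(uv)^qxy$. Exactly two elements of $\GG_q$ divide $f$, namely $(uv)^q$ and $(uv)^{q-1}xy$, and this pair is the only subset of $\GG_q$ with least common multiple $f$. So in multidegree $f$, the Taylor resolution of $S/I^q$ tensored with $\kk$ is a single copy of $\kk$ in homological degree two. Hence $\Tor_1^S(I^q,\kk)_{2q+2}\neq0$, and the resolution of $I^q$ is not linear.
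\end{proof}

\begin{remark}\label{rem:scope}
Gapfreeness enters the proof of (i)$\Rightarrow$(ii) only once, to ensure that every edge meets the set $N$ in the proof of Theorem~\ref{thm:colon}. The argument is aimed at Theorem~\ref{thm:main} alone. It does not recover the optimal threshold $q_0=\reg I-1$ of~\cite{DG}, nor the linear quotients of large powers obtained in~\cite{Chau}.
\end{remark}

\end{document}
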